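\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notations}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\f}{\varphi}
\DeclareMathOperator{\sgn}{sgn}

\title{\sc Harmonic polynomials and the classification of entire minimizers for an elliptic system arising in Bose--Einstein condensation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
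\noindent In every dimension $N\ge3$ we classify the entire local minimizers with algebraic growth of
\[
\Delta u=uv^2,\qquad \Delta v=u^2v,\qquad u,v>0,
\]
under the generic assumption that their blow-down has no critical point outside the origin. They are parametrized by harmonic polynomials. Each polynomial with such a leading part carries a minimizer, the minimizers are strictly ordered by the constant term, and the minimizer is unique for all but countably many values of this term. The proof rests on an expansion at infinity whose error tends to zero, valid for minimizing and non-minimizing solutions alike.
\end{abstract}

\section{Introduction}

Our aim is to classify entire solutions with superlinear algebraic growth of
\begin{equation}\label{system}
\begin{cases}
\Delta u=uv^2 & \text{in }\R^N\\
\Delta v=u^2v & \text{in }\R^N\\
u,v>0 & \text{in }\R^N.
\end{cases}
\end{equation}
This system describes the interface between two strongly repelling Bose--Einstein condensates \cite{BLWZ,SZ2}. It is the Euler--Lagrange system of the energy with density
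\[
e(U)=|\nabla u|^2+|\nabla v|^2+u^2v^2,\qquad U=(u,v).
\]
A solution $U$ is a \emph{local minimizer} if $\int[e(U+\Psi)-e(U)]\ge0$ for every compactly supported Lipschitz $\Psi:\R^N\to\R^2$. It has \emph{algebraic growth} if
\begin{equation}\tag{h1}\label{growth}
u(x)+v(x)\le C(1+|x|^p)\qquad\text{for some }C,p>0.
\end{equation}
Berestycki, Terracini, Wang and Wei \cite{BTWW} showed that such a solution has an integer degree $d\ge1$. Its normalized rescalings at infinity converge along subsequences to pairs $(P^+,P^-)$, where $P$ is a homogeneous harmonic polynomial of degree $d$ (Theorem \ref{blowdown}). We call any such $P$ a \emph{blow-down} of $U$.

The case $d=1$ is understood. Berestycki, Lin, Wei and Zhao \cite{BLWZ} proposed conjectures of De Giorgi and Gibbons type for \eqref{system}. Under \eqref{growth}, Farina \cite{Fa} proved the first in the plane, and Farina and Soave \cite{FS} proved the second in all dimensions; their hypothesis forces $d=1$. Wang proved that local minimizers with linear growth are $1$-dimensional \cite{W1}, and later removed the minimality \cite{W2}. The $1$-dimensional solution is unique up to the invariances of the system \cite{BTWW}. Hence the solutions of degree one correspond exactly to the nonconstant affine functions.

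Does this correspondence with harmonic polynomials survive in higher degree? Solutions with $d\ge2$ were constructed by means of symmetries in \cite{BTWW,SZ1}, but the classification of the superlinear solutions is left open in \cite{SZ2}, where they appear as the profiles at singular points of the interface. For the related system $\Delta u=\Delta v=uv$ the difference $u-v$ is harmonic. As noted in \cite{BTWW}, \eqref{system} has no such reduction.

We answer the question for local minimizers with a generic blow-down, in all degrees and in all dimensions $N\ge3$. A homogeneous harmonic polynomial $P$ is called \emph{regular} if
\begin{equation}\tag{h2}\label{regular}
\nabla P(x)\ne0\qquad\text{for every }x\ne0.
\end{equation}
In each degree the regular polynomials form an open set. It has full measure, by Sard's theorem applied to the submersion $(P,\omega)\mapsto P(\omega)$, $\omega\in\mathbb S^{N-1}$. Let $\cH_d$ be the set of harmonic polynomials of degree $d$ whose leading homogeneous part is regular. Let $\cS_d$ be the set of solutions of \eqref{system} which satisfy \eqref{growth} and have at least one regular blow-down of degree $d$. We first attach a whole polynomial, down to its constant term, to every such solution.

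\begin{theorem}\label{thm expansion}
Let $N\ge3$ and $d\ge2$. There is a map $\Pi:\cS_d\to\cH_d$ with the following properties.
\begin{itemize}
\item[(i)] If $\Pi(U)=h$, then $|u-h^+|+|v-h^-|=o(|x|^{d/2})$ as $|x|\to\infty$.
\item[(ii)] If $\Pi(U)=\Pi(U')$, then $|U-U'|=O(|x|^{-2/3})$. Otherwise, let $q$ be the leading homogeneous part of $\Pi(U)-\Pi(U')$ and $m\ge0$ its degree. Then $|U-U'|=O(|x|^m)$ and
\[
R^{-m}\big[(u-v)-(u'-v')\big](R\,\cdot)\to q\quad\text{in }L^1_{loc}(\R^N)\text{ as }R\to\infty.
\]
\item[(iii)] $\Pi$ is onto. If $\Pi(U_k)\to h\in\cH_d$, then a subsequence of $(U_k)$ converges in $C^2_{loc}(\R^N)$ to some $U\in\cS_d$ with $\Pi(U)=h$.
\item[(iv)] $\Pi(v,u)=-\Pi(u,v)$, and $\Pi(U\circ T)=\Pi(U)\circ T$ for every $T\in O(N)$.
\end{itemize}
\end{theorem}

Let $\cM(h)$ be the set of local minimizers $U\in\cS_d$ with $\Pi(U)=h$. The classification reads as follows.

\begin{theorem}\label{main}
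Let $N\ge3$, $d\ge2$ and $h\in\cH_d$.
\begin{itemize}
\item[(i)] $\cM(h)$ is not empty.
\item[(ii)] If $U\in\cM(h)$ and $U'\in\cM(h+c)$ with $c>0$, then $u<u'$ and $v>v'$ in $\R^N$.
\item[(iii)] $\cM(h+c)$ consists of exactly one solution for all $c\in\R$ outside an at most countable set.
\end{itemize}
The polynomials which carry exactly one minimizer form a dense $G_\delta$ subset of $\cH_d$ of full measure. On this subset the minimizer depends continuously on the polynomial, in $C^2_{loc}(\R^N)$.
\end{theorem}

The difficulty is that the transition layer between $u$ and $v$ produces a correction of order $|x|^{(d-1)/2}$ to $u-v$. This correction hides about half of the homogeneous parts of $h$, and the blow-down sees only the top one. We compute it, with a total error tending to zero. The parts of $\Pi(U)$ of degree less than $d/2$ depend on a normalization of the correction. By Theorem \ref{thm expansion}(ii), however, the relations $\Pi(U)=\Pi(U')$ and $\Pi(U)=\Pi(U')+c$ do not.

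The results have limits. They do not cover blow-downs violating \eqref{regular}, nor the plane. We do not decide whether exceptional values of $c$ occur, and we claim no uniqueness among non-minimizing solutions.

Theorem \ref{main} shows that the linear growth in the symmetry theorem for minimizers \cite{W1} cannot be relaxed to \eqref{growth} when $N\ge3$. It also provides a substitute for $1$-dimensional symmetry.

\begin{corollary}\label{corol}
Let $N\ge3$.
\begin{itemize}
\item[(i)] Let $h\in\cH_d$, $d\ge2$. For all but countably many $c$, the minimizer in $\cM(h+c)$ is invariant under every orthogonal transformation which preserves $h$.
\item[(ii)] Let $P$ be a nondegenerate harmonic quadratic form. Every local minimizer with $u-v=P+o(|x|^2)$ and algebraic growth is a translate of an element of the ordered family $\bigcup_{c\in\R}\cM(P+c)$.
\end{itemize}
\end{corollary}

\begin{notation}
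From now on $N\ge3$ and $d\ge2$. We write $U\preceq U'$ if $u\le u'$ and $v\ge v'$. The space of homogeneous harmonic polynomials of degree $m$ is $\cQ_m$; the norm $|q|$ of an element is its maximum modulus on $\mathbb S^{N-1}$. The leading part of $h\in\cH_d$ is denoted by $P$. We use the weights
\[
r=|x|,\qquad \eps=r^{-(d+1)/2},\qquad \ell=\log r,\qquad \tau=r^{-4d-N},
\]
and the pointwise norm $\|\f\|=\sum_{j=0}^3r^j|D^j\f(x)|$. Note that $\eps\le r^{-3/2}$ and $\eps\, r^{(d-1)/2}=r^{-1}$. The symbol $O(r^{-\infty})$ stands for a quantity which decays faster than every power of $r$. Statements involving these weights are meant for $r$ large. In Sections \ref{sec prelim}, \ref{sec barriers} and \ref{sec existence}, constants and thresholds can be chosen uniformly for $h$ in compact subsets of $\cH_d$.
\end{notation}

\paragraph{Plan of the paper}
In Section \ref{sec prelim} we build an approximate solution for each $h\in\cH_d$. Expansions around the $1$-dimensional profile are familiar from gluing constructions \cite{AS,KPV,So}. Here a suitable choice of the amplitude, in \eqref{alpha1}, removes the first-order error inside the layer. In Section \ref{sec barriers} we turn the approximate solutions into barriers.

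In Section \ref{sec profile} we prove that every $U\in\cS_d$ approaches exactly one approximate solution. We linearize by means of barriers, in the manner of Savin \cite{Sa} and De Silva \cite{DS}, and use a three-annulus argument in the manner of Simon \cite{Si}.

Section \ref{sec existence} contains the existence of minimizers and the proof of Theorem \ref{thm expansion}. In Section \ref{sec order} we prove Theorem \ref{main}. The non-crossing argument and the counting of gaps come from the theory of Moser \cite{Mo} and Bangert \cite{Ba}; the ordered families are analogous to the foliations of Hardt and Simon \cite{HS}. Corollary \ref{corol} is proved in Section \ref{sec corol}. The appendix collects the known facts that we need.

\section{Preliminary results}\label{sec prelim}

Let $(f,g)$ be the $1$-dimensional solution and $\kappa$ the constant of Lemma \ref{1D}. Fix a smooth nondecreasing function $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. For a \emph{phase} $\sigma\in\R$ and an \emph{amplitude} $b>0$ we set
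\begin{gather*}
F(\sigma,b)=b\,f(\sigma/b)\,\chi(\sigma/b+\ell),\qquad G(\sigma,b)=F(-\sigma,b),\\
\Theta^\pm(\sigma,b)=\big(F(\sigma,b)\pm\tau,\ G(\sigma,b)\mp\tau\big).
\end{gather*}
These also depend on $x$, through $\ell$ and $\tau$. Lemma \ref{1D} and $\chi'\ge0$ give
\begin{equation}\label{F prop}
\begin{gathered}
0\le\pa_\sigma F\le C,\qquad \pa_\sigma(F-G)\ge c,\qquad |F-\sigma^+|\le Cb,\\
F\le C(b+|\sigma|)\,\pa_\sigma F,\qquad |\pa_bF|\le C\ell\,\pa_\sigma F.
\end{gathered}
\end{equation}
In particular $\Theta^\pm$ is nondecreasing in $\sigma$ for the order $\preceq$. The truncation of the tails allows us to trade a change of amplitude for a small change of phase.

\begin{lemma}\label{conversion}
Let $\Lambda^{-1}\le b'/b\le\Lambda$, and let $|\gamma|$ be small. With $\theta=C_\Lambda\big((b+|\sigma|)|\gamma|+\ell\,b\,|\log(b'/b)|\big)$,
\[
\Theta^\pm(\sigma-\theta,b)\preceq\big(e^{-\gamma}F(\sigma,b')\pm\tau,\ e^{\gamma}G(\sigma,b')\mp\tau\big)\preceq\Theta^\pm(\sigma+\theta,b).
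\]
\end{lemma}

\begin{proof}
Differentiate $s\mapsto e^{-s\gamma}F\big(\sigma+(1-s)\theta,\,b^{1-s}b'^s\big)$ on $[0,1]$. By the second line of \eqref{F prop}, the term $-\theta\,\pa_\sigma F$ dominates the other two, so this function is nonincreasing. The three remaining inequalities are proved in the same way.
\end{proof}

Next we associate an amplitude to a phase function. Let $h\in\cH_d$. A $C^3$ function $\Phi$ is \emph{$\Lambda$-admissible} at $x$ if
\[
\|\Phi\|\le\Lambda r^d\qquad\text{and}\qquad|\Phi|+r|\nabla\Phi|\ge\Lambda^{-1}r^d.
\]
By \eqref{regular}, $|\nabla h|\ge cr^{d-1}$, so $h$ itself is admissible. We define
\begin{equation}\label{def B}
B_h[\Phi]=\big(|\nabla\Phi|^2+r^{-2}\Phi^2\big)^{1/4}\exp\big(\alpha_1z+\alpha_2z^2+\alpha_3z^3\big),\qquad z=r^{-d}\Phi,
\end{equation}
where
\begin{equation}\label{alpha1}
\alpha_1=-\frac{r^d\,D^2h(\nabla h,\nabla h)}{6|\nabla h|^4}.
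\end{equation}
The functions $\alpha_2,\alpha_3$ are chosen in the next lemma. By a \emph{coefficient} we mean a smooth function of $(x,h)$, defined where $x\ne0$ and $\nabla h(x)\ne0$, which is invariant under $(x,h)\mapsto(x/R,R^{-d}h(R\,\cdot))$. For instance, $\alpha_1$ is a coefficient.

\begin{lemma}\label{lem alpha}
There are coefficients $\alpha_2,\alpha_3,\alpha_4$ such that
\[
\Delta B_h[h]=r^{(d-5)/2}\,(r^{-d}h)^2\,\alpha_4.
\]
\end{lemma}

\begin{proof}
Let $z=r^{-d}h$ and $B_1=(|\nabla h|^2+r^{-2}h^2)^{1/4}e^{\alpha_1z}$. Suppose that $\Delta B_{j-1}=z^{j-2}\beta$ with $\beta$ smooth in $(x,h)$; for $j=2$ this is trivial. Put $B_j=B_{j-1}e^{\alpha_jz^j}$. Since $|\nabla z|^2-r^{-2d}|\nabla h|^2$ is a smooth multiple of $z$,
\[
e^{-\alpha_jz^j}\Delta B_j=z^{j-2}\Big(\beta+j(j-1)\,\alpha_jB_{j-1}\,r^{-2d}|\nabla h|^2\Big)+z^{j-1}\tilde\beta
\]
with $\tilde\beta$ smooth. We choose $\alpha_j$ so that the bracket vanishes, first for $j=2$ and then for $j=3$. Each step respects the scaling.
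\end{proof}

After rescaling $x$ to the unit sphere, the $3$-jets of $\Lambda$-admissible functions range in a compact set, and $R^{-d}h(R\,\cdot)\to P$. Hence, for $\Lambda$-admissible $\Phi$ and $\Psi$, the function $B_h[\Phi]$ is comparable to $r^{(d-1)/2}$, its $j$-th derivatives are $O(r^{(d-1)/2-j})$ for $j\le2$, and
\begin{equation}\label{B est}
\begin{gathered}
\Big|\log\frac{B_h[\Phi]}{B_h[\Psi]}\Big|\le Cr^{-d}\|\Phi-\Psi\|,\qquad r^2\big|\Delta B_h[\Phi]-\Delta B_h[\Psi]\big|\le C\eps\|\Phi-\Psi\|,\\
r^2\big|\Delta B_h[h]\big|\le C\eps|h|.
\end{gathered}
\end{equation}
Away from the layer, $F(\Phi,b)$ is close to $\Phi+\kappa b$ and $G(\Phi,b)$ is close to $-\Phi+\kappa b$. We correct $h$ so that these functions become almost harmonic.

\begin{lemma}\label{lem H}
To each $h\in\cH_d$ one can associate a function $H_h$, of class $C^3$ for $r$ large, with the following properties. Put $b_h=B_h[H_h]$.
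\begin{itemize}
\item[(a)] $\Delta H_h=-\kappa\sgn(h)\,\Delta B_h[h]$ and $\|H_h-h\|\le Cr^{(d-1)/2+1/16}$.
\item[(b)] If $\deg(h-h')\le m<d$, then
\[
|H_h-H_{h'}-(h-h')|\le Cr^{m-15/16},\qquad|\log(b_h/b_{h'})|\le Cr^{m-d}.
\]
\item[(c)] $H_h(x)$ and $b_h(x)$ are continuous in $h$. Moreover $H_{-h}=-H_h$, $b_{-h}=b_h$, and both functions are equivariant under $O(N)$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $R_h\ge1$, continuous in $h$ and invariant under $O(N)$ and $h\mapsto-h$, such that $\nabla h\ne0$ for $r\ge R_h$. Put
\[
S_h=-\kappa\,\chi(r/R_h-1)\sgn(h)\,\Delta B_h[h].
\]
By Lemma \ref{lem alpha}, $S_h$ is of class $C^{1,1}$, and its $j$-th derivatives are $O(r^{(d-5)/2-j})$ for $j\le2$. Let $h^{(m)}$ be the sum of the homogeneous parts of $h$ of degree at least $m$, and put $S_{h^{(d+1)}}=0$. The function $S_h$ is Lipschitz in the rescaled polynomial, so
\[
|S_{h^{(m)}}-S_{h^{(m+1)}}|\le Cr^{\nu_m-2},\qquad\nu_m=\max\Big\{m-\frac{d+1}2,\,-1\Big\}+\frac1{16}.
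\]
With the operators $\mathcal G_\nu$ of Lemma \ref{Poisson}, define
\[
H_h=h+\sum_{m=0}^d\mathcal G_{\nu_m}\big(S_{h^{(m)}}-S_{h^{(m+1)}}\big).
\]
Then $\Delta H_h=S_h$, and (a) follows from Lemma \ref{Poisson} and the Schauder estimates.

In (b), the terms with index greater than $m$ are the same for $h$ and $h'$. The others are $O(r^{\nu_m})$, with gradients $O(r^{\nu_m-1})$, and $\nu_m\le m-15/16$. The coefficients $\alpha_j$ of $h$ and $h'$ differ by $O(r^{m-d})$. This proves (b).

The continuity in (c) follows by dominated convergence and interior estimates. The symmetries are preserved by every step; note that $\alpha_j$ is multiplied by $(-1)^j$ when $h$ changes sign.
\end{proof}

If $h\le0<\Phi$, then $|h|\le|\Phi-h|$. Thus \eqref{B est} and Lemma \ref{lem H}(a) give
\begin{equation}\label{bulk}
r^2\big|\Delta H_h+\kappa\Delta B_h[\Phi]\big|\le C\eps\|\Phi-h\|\qquad\text{where $\Phi$ is admissible and positive.}
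\end{equation}

The distance between a solution and a profile will be measured in terms of the phase.

\begin{definition}
For a nonnegative pair $U$ and $h\in\cH_d$, let
\begin{align*}
\xi_h^+(x)&=\min\{\sigma:U(x)\preceq\Theta^+(\sigma,b_h(x))\},\\
\xi_h^-(x)&=\max\{\sigma:\Theta^-(\sigma,b_h(x))\preceq U(x)\}.
\end{align*}
For a function $\Phi$ we put $\cD_h[\Phi]=\max\{\xi_h^+-\Phi,\ \Phi-\xi_h^-,\ 0\}$.
\end{definition}

Since $\pa_\sigma(F-G)\ge c$, we have $\xi_h^-\le\xi_h^++C\tau$. Together with \eqref{F prop}, this gives
\begin{gather}
\big|\cD_h[\Phi]-\cD_h[\Psi]\big|\le|\Phi-\Psi|\le\cD_h[\Phi]+\cD_h[\Psi]+C\tau,\label{triangle}\\
|u-F(\Phi,b_h)|+|v-G(\Phi,b_h)|\le C(\cD_h[\Phi]+\tau).\label{sup}
\end{gather}
By Lemmas \ref{conversion} and \ref{lem H}(b),
\begin{equation}\label{change}
|\xi_h^\pm-\xi_{h'}^\pm|\le C\ell\,\eps\,r^m\qquad\text{if }\deg(h-h')\le m<d.
\end{equation}
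Finally, replacing $(u,v,h)$ by $(v,u,-h)$ turns $\xi_h^\pm$ into $-\xi_h^\mp$. Hence every upper bound for $\xi_h^+$ proved below has a counterpart for $\xi_h^-$.

\section{Barriers}\label{sec barriers}

A $C^2$ pair $\bar U=(\bar u,\bar v)$ with $\bar u>0$ is a \emph{strict supersolution} at a point if, at that point,
\begin{equation}\label{super}
\Delta\bar u<\bar u\,(\bar v^+)^2,\qquad\text{and}\qquad\Delta\bar v>\bar u^2\,\bar v\quad\text{in case }\bar v\ge0.
\end{equation}
The goal of this section is the following statement.

\begin{proposition}\label{barrier}
Let $h\in\cH_d$ and $\Lambda>1$. Let $\f$ and $\gamma>0$ be smooth, and put $\Phi=H_h+\f$. Suppose that, at a point $x$ with $r\ge r_0(h,\Lambda)$, the function $\Phi$ is $\Lambda$-admissible, $\|\gamma\|\le\Lambda\gamma$, and
\begin{equation}\label{cond}
r^{-5/4}\|\f\|+r^{-7/8}\ \le\ r^d\gamma\ \le\ -r^{2-1/32}\Delta\f.
\end{equation}
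Then
\[
\bar U=\big(e^{-\gamma}F(\Phi,B_h[\Phi])+\tau,\ e^{\gamma}G(\Phi,B_h[\Phi])-\tau\big)
\]
is a strict supersolution at $x$. Moreover, at that point,
\begin{equation}\label{sandwich}
\Theta^+(\Phi-Cr^d\gamma,\,b_h)\preceq\bar U\preceq\Theta^+(\Phi+Cr^d\gamma,\,b_h).
\end{equation}
\end{proposition}

\begin{proof}
Write $b=B_h[\Phi]$ and $t=\Phi/b$. The functions $F,G$ are evaluated at $(\Phi,b)$, and $f,g$ at $t$. Since $\|\f\|\le Cr^d$, \eqref{cond} gives $\gamma\le Cr^{-1/32}$. By \eqref{B est} and \eqref{cond}, $\ell\,b_h|\log(b/b_h)|\le C\ell\eps\|\f\|\le r^d\gamma$. Thus \eqref{sandwich} follows from Lemma \ref{conversion}.

The errors below are bounded by multiples of
\[
\omega=\ell^2\eps\big(\|\Phi-h\|+r^{(d-1)/2}\big).
\]
By Lemma \ref{lem H}(a) and \eqref{cond},
\begin{equation}\label{omega}
\omega\le C\ell^2\big(r^{-3/2}\|\f\|+r^{-15/16}\big)=o(r^d\gamma).
\end{equation}

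\paragraph{Step 1)} \emph{If $|t|\le\ell-1$, then
\begin{equation}\label{layer}
\Delta F=f'(\Delta\f+E)+b^3f''(1+Q),\qquad r^2|E|+r^d|Q|\le C\omega.
\end{equation}}
In this region $F=bf(t)$. A direct computation gives
\begin{equation}\label{lap}
\Delta F=f'\Delta\Phi+(f-tf')\Delta b+\frac{f''}b\,\big|\nabla\Phi-\Phi\nabla\log b\big|^2.
\end{equation}
Here $|h|\le|\Phi-h|+b\ell$. By \eqref{B est} and Lemma \ref{lem H}(a), both $r^2|\Delta H_h|$ and $r^2|\Delta b|$ are therefore at most $C\omega/\ell$. Since $|f-tf'|\le C\ell f'$, the first two terms of \eqref{lap} have the form $f'(\Delta\f+E)$.

Next, $z=r^{-d}\Phi=O(\eps\ell)$, so $|\nabla\Phi|\ge cr^{d-1}$ by admissibility. From \eqref{def B},
\begin{align*}
b^4&=|\nabla\Phi|^2\big(1+4\alpha_1z+O(z^2)\big),\\
\nabla\log b&=\frac{D^2\Phi\,\nabla\Phi}{2|\nabla\Phi|^2}+\alpha_1r^{-d}\nabla\Phi+O(|z|/r).
\end{align*}
Consequently
\[
Q:=\frac{|\nabla\Phi-\Phi\nabla\log b|^2}{b^4}-1=-z\left(\frac{r^dD^2\Phi(\nabla\Phi,\nabla\Phi)}{|\nabla\Phi|^4}+6\alpha_1\right)+O(z^2).
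\]
By \eqref{alpha1}, the bracket vanishes when $\Phi$ is replaced by $h$. Hence it is $O(r^{-d}\|\Phi-h\|)$, and $r^d|Q|\le C\omega$.

\paragraph{Step 2)} \emph{We have
\begin{align}
I_1&:=\Delta(e^{-\gamma}F)-e^\gamma FG^2\le-r^{-3}f'&&\text{if }t\ge1-\ell,\label{I1}\\
I_2&:=\Delta(e^\gamma G)-e^{-\gamma}F^2G\ge r^{-3}|g'|&&\text{if }t\le\ell-1.\label{I2}
\end{align}}
For $t\ge1-\ell$, \eqref{F prop} gives $F+r|\nabla F|\le Cr^df'$. So the terms of $\Delta(e^{-\gamma}F)$ containing derivatives of $\gamma$ are $O(r^{d-2}\gamma f')$. If $|t|\le\ell-1$, then $FG^2=b^3f''$, and Step 1 yields
\[
e^\gamma I_1=f'\big(\Delta\f+E+O(r^{d-2}\gamma)\big)+b^3f''\big(1-e^{2\gamma}+Q\big).
\]
By \eqref{omega}, $|Q|\le\gamma$. As $f''>0$, the last term is negative. By \eqref{cond} and \eqref{omega}, the first bracket is at most $\frac12\Delta\f\le-2r^{-3}$.

If $t\ge\ell-1$, then $FG^2=O(r^{-\infty})$. Moreover \eqref{lap} and Lemma \ref{1D} give $\Delta F=\Delta\f+\Delta H_h+\kappa\Delta b+O(r^{-\infty})$. We conclude as before, using \eqref{bulk}. This proves \eqref{I1}.

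Changing the signs of $h,\f,\gamma$ exchanges $F$ and $G$. For $|t|\le\ell-1$ the same computation therefore gives
\[
e^{-\gamma}I_2=|g'|\big(-\Delta\f+O(r^{d-2}\gamma)\big)+b^3g''\big(1-e^{-2\gamma}+Q\big).
\]
Both terms are positive, and the first is at least $2r^{-3}|g'|$. The region $t\le1-\ell$ is treated as above, and \eqref{I2} follows.

\paragraph{Step 3)} \emph{Conclusion of the proof.}
Since $(\bar v^+)^2\ge e^{2\gamma}G^2-2\tau e^\gamma G$,
\[
\Delta\bar u-\bar u(\bar v^+)^2\le I_1+2\tau FG+\big[\Delta\tau-\tau(\bar v^+)^2\big].
\]
If $t\ge0$, then $I_1\le-cr^{-3}$, while the remaining terms are $O(\tau r^{2d})=o(r^{-3})$. If $t\le0$, then $\bar v\ge cb$, so the square bracket is at most $-\tau$. In this case $I_1+2\tau FG\le0$ for $t\ge1-\ell$, because $FG\le Cr^df'$; and $I_1+2\tau FG=O(r^{-\infty})$ for $t\le1-\ell$. This proves the first inequality in \eqref{super}.

If $\bar v\ge0$, then $t\le\ell-1$, by the Gaussian decay of $g$. Also
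\[
\Delta\bar v-\bar u^2\bar v\ge I_2-2\tau FG-\tau^2e^\gamma G+\big[\tau e^{-2\gamma}F^2-\Delta\tau\big].
\]
For $t\le0$ the term $I_2\ge cr^{-3}$ dominates all the others. For $0\le t\le\ell-1$ the square bracket is positive, since $F\ge cb$. The two middle terms are then $O(\tau r^d|g'|)$, and \eqref{I2} absorbs them.
\end{proof}

We will compare solutions and barriers by the sweeping principle, in the following form.

\begin{lemma}\label{sweep}
For $s$ in a compact interval, let $\Omega_s$ be a closed ball or a closed spherical shell, and let $\bar U_s$ be a strict supersolution on $\Omega_s$. Assume that $\Omega_s$ depends continuously on $s$, and that $\bar U_s$ and $\Delta\bar U_s$ are continuous in $(s,x)$. Let $U$ be a nonnegative pair, continuous on $\bigcup_s\Omega_s$, which solves the equations in \eqref{system} in the interior of each $\Omega_s$. Put
\[
\mu(s)=\max_{\Omega_s}\max\{u-\bar u_s,\ \bar v_s-v\}.
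\]
Suppose that $\mu(s_1)\le0$ for some $s_1$, and that $U\preceq\bar U_s$ on $\pa\Omega_s$ whenever $\mu(s)<1$. Then $U\preceq\bar U_s$ in $\Omega_s$ for every $s$.
\end{lemma}

\begin{proof}
Otherwise the continuous function $\mu$ takes arbitrarily small positive values. Such a value is attained at an interior point. If $u-\bar u_s=\mu$ there, then
\[
\Delta\bar u_s\ge\Delta u=uv^2\ge\bar u_s\big((\bar v_s-\mu)^+\big)^2.
\]
If $\bar v_s-v=\mu$, then $\bar v_s>0$ and $\Delta\bar v_s\le\Delta v=u^2v\le(\bar u_s+\mu)^2\bar v_s$. Letting $\mu\to0$, we contradict \eqref{super} by compactness.
\end{proof}

\section{Uniqueness of the asymptotic polynomial}\label{sec profile}

The map $\Pi$ is defined by the following result.

\begin{proposition}\label{profile}
For every $U\in\cS_d$ there is exactly one $h\in\cH_d$ such that $\cD_h[H_h]\to0$ as $r\to\infty$. For this polynomial, $\cD_h[H_h]=O(r^{-2/3})$.
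\end{proposition}

We will determine the homogeneous parts of $h$ one at a time. In the next three lemmas $h\in\cH_d$ is fixed, and we drop it from the notation. The first lemma translates the convergence of rescalings into a bound on the phases.

\begin{lemma}\label{initial}
Let $U_k$ be solutions of \eqref{system}, let $R_k\to\infty$, and suppose that $R_k^{-d}U_k(R_k\,\cdot)\to(\Psi^+,\Psi^-)$ locally uniformly, with $\Psi\in\cQ_d$. Then, for $U_k$, we have $\sup_{R_kK}\cD[\Psi]=o(R_k^d)$ for every compact $K\subset\R^N\setminus\{0\}$.
\end{lemma}

\begin{proof}
Fix $\eta>0$ and put $\sigma=\Psi+\eta R_k^d$. We show that $U_k\preceq\Theta^+(\sigma,b)$ on $R_kK$ for $k$ large.

Where $\Psi\ge-\eta R_k^d/2$, we have $F(\sigma,b)\ge\Psi^++\eta R_k^d/2-Cb\ge u_k$. At any other point, $v_k\ge\eta R_k^d/8$ on a ball of radius $cR_k$ around it. Lemma \ref{exp} then gives $u_k\le\tau$.

Where $\sigma\ge b\ell$, we have $G(\sigma,b)=0$. Elsewhere $G(\sigma,b)\le-\sigma+Cb\ell\le\Psi^--\eta R_k^d/2\le v_k$. The bound for $\xi^-$ follows by symmetry.
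\end{proof}

Fix $m\in\{0,\dots,d\}$, and fix a small $\eta_0\in(0,1)$ such that $P+q$ is regular for all $q\in\cQ_d$ with $|q|\le\eta_0$. We call $q\in\cQ_m$ \emph{allowed at scale $R$} if
\[
|q|\le R^{1/2}\ \text{ when }m<d,\qquad|q|\le\eta_0\ \text{ when }m=d.
\]

\begin{lemma}\label{harmonic}
Let $U_k$ be solutions of \eqref{system}, let $R_k\to\infty$, let $q_k\in\cQ_m$ be allowed at scale $R_k$, and let $R_k^{m-2/3}\le\delta_k=o(R_k^d)$. Suppose that, for $U_k$,
\[
\limsup_{k\to\infty}\ \delta_k^{-1}\sup_{R_kK}\cD[H+q_k]<\infty
\]
for every compact $K\subset\R^N\setminus\{0\}$. Then there is a harmonic function $\phi$ on $\R^N\setminus\{0\}$ such that, along a subsequence and for every such $K$,
\[
\sup_{R_kK}\cD\big[H+q_k+\delta_k\phi(\cdot/R_k)\big]=o(\delta_k).
\]
\end{lemma}

\begin{proof}
Along a subsequence, $R_k^{-d}(H+q_k)(R_k\,\cdot)$ converges in $C^3_{loc}(\R^N\setminus\{0\})$ to a regular $P_\infty\in\cQ_d$. Let $\Gamma=\{P_\infty=0\}$ and
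\[
\zeta_k^\pm(y)=\delta_k^{-1}\big(\xi^\pm-H-q_k\big)(R_ky).
\]
On each $R_kK$ we have
\begin{equation}\label{sizes}
\|q_k\|\le CR_k^{7/6}\delta_k,\qquad R_k^{-2/3}\le\delta_k.
\end{equation}

\paragraph{Step 1)} \emph{Along a subsequence, $\zeta_k^+$ and $\zeta_k^-$ converge locally uniformly in $\R^N\setminus\Gamma$ to the same function $\phi$.}
Let $K$ be a compact subset of $\{P_\infty>0\}$. On $R_kK$ we have $\xi^-\ge cR_k^d$, and hence $v_k\le\tau$. For phases $\sigma$ of this size, $G=0$ and $F=\sigma+\kappa b+O(r^{-\infty})$. It follows that $\xi^\pm=u_k-\kappa b+O(\tau)$.

Now $\Delta u_k=O(r^d\tau^2)$. By \eqref{bulk} with $\Phi=H+q_k$, together with \eqref{B est} and \eqref{sizes},
\[
r^2|\Delta(H+\kappa b)|\le C\eps\big(\|q_k\|+\|H-h\|\big)=o(\delta_k).
\]
So the functions $\delta_k^{-1}(u_k-\kappa b-H-q_k)(R_k\,\cdot)$ are locally bounded in $\{P_\infty>0\}$, and their Laplacians tend to zero. Interior estimates give a convergent subsequence. The set $\{P_\infty<0\}$ is treated symmetrically.

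\paragraph{Step 2)} \emph{Conclusion of the proof.}
Let $B$ be a ball with $\bar B\subset\R^N\setminus\{0\}$. Choose $C_B$ so that $\zeta_k^+\le C_B$ and $\zeta_k^-\ge-C_B$ on $\bar B$ for $k$ large. Let $\psi\in C^\infty(\bar B)$ satisfy
\[
\Delta\psi<0\ \text{ in }\bar B,\qquad\psi>\phi\ \text{ on }\pa B\setminus\Gamma,\qquad\psi>C_B\ \text{ on }\pa B\cap\Gamma.
\]
By Step 1, $\zeta_k^+\le\psi-c$ on $\pa B$, for some $c>0$ and all large $k$. Choose $s_1>0$ with $\psi+s_1>C_B$ on $\bar B$. For $s\in[0,s_1]$, we apply Proposition \ref{barrier} on $R_k\bar B$ with
\[
\f=q_k+\delta_k\big(\psi(\cdot/R_k)+s\big),\qquad\gamma=R_k^{-d-1/16}\delta_k.
\]
The function $H+\f$ is admissible because $P_\infty$ is regular. Condition \eqref{cond} holds for $k$ large: its left-hand side is $O(R_k^{-1/12}\delta_k)$ by \eqref{sizes}, and $-r^2\Delta\f\ge c\delta_k$.

The error in \eqref{sandwich} is $o(\delta_k)$. Hence the barriers lie above $U_k$ on $R_k\pa B$ for all $s$, and in $R_k\bar B$ for $s=s_1$. Lemma \ref{sweep} and \eqref{sandwich}, with $s=0$, yield
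\[
\zeta_k^+\le\psi+o(1)\qquad\text{uniformly in }\bar B.
\]

The set $\pa B\cap\Gamma$ has zero surface measure, since a nonzero harmonic polynomial cannot vanish on a sphere. On the rest of $\pa B$ the function $\phi$ is bounded and continuous. Therefore we can choose $\psi$ with $\|\psi-\phi\|_{L^1(\pa B)}$ and $\sup|\Delta\psi|$ arbitrarily small. If $\hat\phi$ is the Poisson integral of $\phi|_{\pa B}$, we obtain $\zeta_k^+\le\hat\phi+o(1)$ locally uniformly in $B$. By symmetry, $\zeta_k^-\ge\hat\phi-o(1)$.

In particular $\phi=\hat\phi$ in $B\setminus\Gamma$. Thus $\phi$ extends harmonically to $\R^N\setminus\{0\}$, and the last two inequalities give the assertion.
\end{proof}

Given a solution $U$, let $\mathcal A_j=\{2^j\le r\le2^{j+1}\}$ and, for $j$ large,
\[
a_j=2^{-jm}\min_{q\in\cQ_m}\ \sup_{\mathcal A_j}\cD[H+q].
\]
Let $q_j$ attain the minimum. By \eqref{triangle} on the sphere $r=2^{j+1}$,
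\begin{equation}\label{drift}
|q_{j+1}-q_j|\le C\big(a_j+a_{j+1}+2^{-j}\big).
\end{equation}

\begin{lemma}\label{three}
There are integers $J,j_0\ge1$ and a number $\eta>0$, independent of $U$, with the following property. Let $j_0\le j_1\le j_2$. Suppose that, for all $j\in[j_1,j_2]$, the polynomial $q_j$ is allowed at scale $2^j$ and $a_j\le\eta\,2^{j(d-m)}$. Then, for these $j$,
\begin{equation}\label{decay}
a_j\le2\cdot2^{-2j/3}+A_1\,2^{-3(j-j_1)/4}+A_2\,2^{-3(j_2-j)/4},
\end{equation}
where $A_1=\max_{1\le i\le J}a_{j_1-i}$ and $A_2=\max_{1\le i\le J}a_{j_2+i}$.
\end{lemma}

\begin{proof}
We first show that, for suitable $J,j_0,\eta$, the hypotheses at a single index $j$ imply
\begin{equation}\label{local}
a_j\le2^{-2j/3}+\tfrac12\max_{|i|\le J}2^{-3|i|/4}a_{j+i}.
\end{equation}
If not, \eqref{local} fails for $J=k$ and $\eta=1/k$, for some solution $U_k$ and some $j=j(k)\ge2k$. Put $R_k=2^j$ and $\delta_k=R_k^ma_j$. Then $R_k^{m-2/3}\le\delta_k=o(R_k^d)$, and $a_{j+i}\le2^{1+3|i|/4}a_j$ for $|i|\le k$. By \eqref{drift} and \eqref{triangle}, for each fixed $i$ and $k$ large,
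\[
\sup_{\mathcal A_{j+i}}\cD[H+q_j]\le C\,2^{im+3|i|/4}\,\delta_k,
\]
with $C$ independent of $i$. Lemma \ref{harmonic} and \eqref{triangle} produce a harmonic function $\phi$ on $\R^N\setminus\{0\}$ with
\[
|\phi(y)|\le C\big(|y|^{m-3/4}+|y|^{m+3/4}\big).
\]
Since $N\ge3$, the singularity at the origin is removable, and then $\phi\in\cQ_m$. So $q_j+\delta_k\phi(\cdot/R_k)$ competes in the definition of $a_j$. This gives $\delta_k=o(\delta_k)$, which is absurd.

Now let $w_j$ be the right-hand side of \eqref{decay}, and let $L$ be the maximum of $a_j/w_j$ over $[j_1-J,j_2+J]$. If $L>1$, it is attained at some $j\in[j_1,j_2]$. Since $w_{j+i}\le2^{3|i|/4}w_j$, \eqref{local} gives $Lw_j\le\frac12w_j+\frac12Lw_j$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{profile}]
\leavevmode
\paragraph{Step 1)} \emph{There is a regular $P\in\cQ_d$ such that $R^{-d}U(R\,\cdot)\to(P^+,P^-)$ as $R\to\infty$.}
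Let $P_0$ be a regular blow-down, obtained along radii $R_k$, and let $M(R)$ be the normalizing factor in Theorem \ref{blowdown}. Put
\[
\rho_k=(R_kM(R_k))^{1/(d+1)},\qquad\lambda_k=R_k/\rho_k,\qquad U_k=\lambda_kU(\lambda_k\,\cdot).
\]
Then $U_k$ solves \eqref{system}, $\rho_k\to\infty$, and $\rho_k^{-d}U_k(\rho_k\,\cdot)\to(P_0^+,P_0^-)$.

Consider $a_j$ and $q_j$ for $U_k$, with $h=P_0$ and $m=d$. Let $j_k=\lfloor\log_2\rho_k\rfloor$. By Lemma \ref{initial} and \eqref{triangle}, $a_{j_k}+|q_{j_k}|\to0$. Let $I_k$ be the maximal interval of integers starting at $j_k$ on which $a_j\le\eta_0$ and $|q_j|\le\eta_0$.

For $j\in I_k$, \eqref{sup} shows that the $L^2(\mathbb S^{N-1})$ norm of $2^{-jd}U_k(2^j\,\cdot)$ lies between two positive constants, as $\eta_0$ is small. These pairs are thus bounded multiples of normalized rescalings of $U$ at radii at least $R_k/2$. Theorem \ref{blowdown} and Lemma \ref{initial} imply that
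\[
\bar a_k:=\sup\{a_{j+i}:j\in I_k,\ |i|\le J\}\to0\qquad\text{as }k\to\infty.
\]
By Lemma \ref{three}, $\sum_{j\in I_k}a_j\le C(\bar a_k+2^{-2j_k/3})\to0$. By \eqref{drift}, $a_j+|q_j|$ is then smaller than $\eta_0$ on $I_k$ and also at the next index, if there is one. So $I_k$ is unbounded for $k$ large.

For such a $k$ we have $a_j\to0$ and $q_j\to q$, with $P_0+q$ regular. By \eqref{sup}, $R^{-d}U_k(R\,\cdot)$ converges to $((P_0+q)^+,(P_0+q)^-)$. Undoing the scaling only multiplies the polynomial by a positive constant.

\paragraph{Step 2)} \emph{$\cD_P[H_P]=O(r^{d-2/3})$.}
Consider $a_j$ and $q_j$ for $U$ itself, with $h=P$ and $m=d$. By Step 1 and Lemma \ref{initial}, $a_j\to0$ and $q_j\to0$. Letting $j_2\to\infty$ in \eqref{decay}, we obtain $a_j\le C2^{-2j/3}$. Then $|q_j|\le C2^{-2j/3}$ by \eqref{drift}, and the claim follows from \eqref{triangle}.

\paragraph{Step 3)} \emph{If $0\le m<d$ and $\cD_h[H_h]=O(r^{m+1/3})$, then $\cD_{h+q}[H_{h+q}]=O(r^{m-2/3})$ for some $q\in\cQ_m$.}
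The assumption and \eqref{triangle} give $a_j+|q_j|\le C2^{j/3}$. So Lemma \ref{three} applies for $j_1$ large. Letting $j_2\to\infty$, we find $a_j\le C2^{-2j/3}$. By \eqref{drift}, $q_j$ converges to some $q$, and $\cD_h[H_h+q]=O(r^{m-2/3})$. We conclude by Lemma \ref{lem H}(b) and \eqref{change}.

\paragraph{Step 4)} \emph{Conclusion of the proof.}
Starting from Step 2, we apply Step 3 with $m=d-1,\dots,0$. This gives $h$ with $\cD_h[H_h]=O(r^{-2/3})$.

Suppose that $\cD_{h'}[H_{h'}]\to0$ for some $h'\ne h$. By \eqref{sup}, $h'$ has leading part $P$, so $m=\deg(h-h')<d$. By \eqref{change} and \eqref{triangle}, $H_h-H_{h'}=o(r^m)$. This contradicts Lemma \ref{lem H}(b).
\end{proof}

From now on $\Pi(U)$ is the polynomial given by Proposition \ref{profile}.

\section{Solutions with a prescribed polynomial}\label{sec existence}

Existence and compactness both follow from an a priori estimate on large balls.

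\begin{proposition}\label{apriori}
Let $h\in\cH_d$. There are $\rho_0,C>0$ such that the following holds for all $R\ge\rho_0$. Let $U\in C^2(B_R)\cap C(\bar B_R)$ be a nonnegative solution of the equations in \eqref{system}, with $\cD_h[H_h]\le R^{-1/2}$ on $\pa B_R$. Then
\[
\cD_h[H_h]\le Cr^{-1/2}\qquad\text{for }\rho_0\le r\le R.
\]
\end{proposition}

\begin{proof}
Let $K=|P|+1$, so that $|H_h|\le Kr^d$. For $\rho\in[\rho_0,2R]$ we set
\[
\Omega_\rho=\{\rho/2\le r\le R\},\qquad\f=10K\rho^{d+1/2}r^{-1/2},\qquad\gamma=r^{-d-1/16}\f,
\]
and $\Phi=H_h+\f$.

\paragraph{Step 1)} \emph{For $\rho_0$ large, Proposition \ref{barrier} applies on $\Omega_\rho$, with $\Lambda$ independent of $\rho$ and $R$.}
On $\Omega_\rho$ we have $r^{-1/2}\le\f\le Cr^d$ and $\|\f\|\le C\f$. Euler's identity for $P$ gives
\[
d\,\Phi-x\cdot\nabla\Phi=\big(d+\tfrac12\big)\f+o(r^d),
\]
while \eqref{regular} gives $r|\nabla\Phi|\ge cr^d-\f/2$. These two relations together show that $\Phi$ is admissible. Since $N\ge3$, we have $-r^2\Delta\f=\frac12(N-\frac52)\f\ge\f/4$, and \eqref{cond} follows.

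Let $\bar U_\rho$ be the resulting strict supersolution. By \eqref{sandwich},
\begin{equation}\label{global}
\Theta^+(H_h+\f/2,\,b_h)\preceq\bar U_\rho\preceq\Theta^+(H_h+2\f,\,b_h).
\end{equation}

\paragraph{Step 2)} \emph{Conclusion of the proof.}
We apply Lemma \ref{sweep}. By \eqref{global}, $U\preceq\bar U_\rho$ on $\pa B_R$ for every $\rho$. In particular $\mu(2R)\le0$.

It remains to check the inner sphere $r=\rho/2$ when $\mu(\rho)<1$. There $\bar v_\rho=-\tau<v$, and $\bar u_\rho\ge13K\rho^d$. If $\rho\le R$, then $u\le\bar u_\rho+1\le12K\rho^d$ on $\pa B_\rho$. If $\rho>R$, then $u\le2K\rho^d$ on $\pa B_R$, by the boundary condition. Since $u$ is subharmonic, in both cases $u<\bar u_\rho$ on the inner sphere.

Thus $U\preceq\bar U_{\rho_0}$ on $\Omega_{\rho_0}$, and \eqref{global} gives $\xi_h^+\le H_h+Cr^{-1/2}$. The bound for $\xi_h^-$ follows by symmetry.
\end{proof}

\begin{corollary}\label{existence}
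For every $h\in\cH_d$ there is a local minimizer $U\in\cS_d$ with $\Pi(U)=h$.
\end{corollary}

\begin{proof}
For $R$ large, let $U_R$ minimize $\int_{B_R}e$ with boundary values $(F(H_h,b_h),G(H_h,b_h))$. Taking absolute values, we may assume that $U_R$ is nonnegative. Its components are subharmonic, hence bounded, so $U_R$ is a classical solution which is continuous up to the boundary. On $\pa B_R$ we have $\cD_h[H_h]=0$.

By Proposition \ref{apriori}, \eqref{sup} and subharmonicity, the pairs $U_R$ are locally uniformly bounded. A sequence of them converges in $C^2_{loc}(\R^N)$ to a nonnegative entire solution $U$. The inequality defining local minimality passes to the limit, and so does the bound $\cD_h[H_h]\le Cr^{-1/2}$.

By \eqref{sup}, $U$ satisfies \eqref{growth} and has a positive multiple of $P$ as blow-down. In particular neither component vanishes identically, so both are positive by the strong maximum principle. Hence $U\in\cS_d$, and $\Pi(U)=h$ by Proposition \ref{profile}.
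\end{proof}

\begin{proof}[Proof of Theorem \ref{thm expansion}]
Let $h=\Pi(U)$. By \eqref{sup} and Proposition \ref{profile},
\begin{equation}\label{expansion}
u=F(H_h,b_h)+O(r^{-2/3}),\qquad v=G(H_h,b_h)+O(r^{-2/3}).
\end{equation}
Statement (i) follows from \eqref{F prop} and Lemma \ref{lem H}(a). Statement (iv) follows from Lemma \ref{lem H}(c) and the uniqueness in Proposition \ref{profile}.

Consider (ii). The first assertion is immediate from \eqref{expansion}, and the case $m=d$ follows from (i). If $m<d$, then \eqref{expansion}, \eqref{F prop} and Lemma \ref{lem H}(b) give $|U-U'|=O(r^m)$. Along every ray on which $P\ne0$,
\[
u-v=H_h+\kappa\sgn(P)\,b_h+O(r^{-2/3}),
\]
and similarly for $U'$. By Lemma \ref{lem H}(b), the difference of the two expressions is $q+o(r^m)$. We conclude by dominated convergence.

In (iii), surjectivity is contained in Corollary \ref{existence}. Let $h_k=\Pi(U_k)\to h$. By Proposition \ref{profile}, each $U_k$ satisfies the hypothesis of Proposition \ref{apriori} for all large $R$. Therefore $\cD_{h_k}[H_{h_k}]\le Cr^{-1/2}$ for $r\ge\rho_0$, with $C$ and $\rho_0$ independent of $k$. As in Corollary \ref{existence}, a subsequence converges in $C^2_{loc}(\R^N)$. By Lemma \ref{lem H}(c), the limit satisfies $\cD_h[H_h]\le Cr^{-1/2}$. So it belongs to $\cS_d$, and its polynomial is $h$.
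\end{proof}

\section{Monotonicity and uniqueness of minimizers}\label{sec order}

We now prove Theorem \ref{main}. Part (i) is Corollary \ref{existence}. We will use the strong maximum principle in the following form. If $U\preceq U'$ are two solutions, then
\[
\Delta(u'-u)-v'^2(u'-u)=-u(v+v')(v-v')\le0,
\]
and a similar identity holds for $v-v'$. Hence either $U=U'$, or $u<u'$ and $v>v'$ everywhere.

\begin{proposition}\label{order}
If $U\in\cM(h)$, $U'\in\cM(h+c)$ and $c>0$, then $u<u'$ and $v>v'$ in $\R^N$.
\end{proposition}

\begin{proof}
\leavevmode
\paragraph{Step 1)} \emph{For $r$ large, $u-u'\le2\tau$ and $v'-v\le2\tau$.}
By Proposition \ref{profile}, Lemma \ref{lem H}(b) and \eqref{change}, for $r$ large we have
\[
U\preceq\Theta^+(H_h+c/2,\,b_h)\qquad\text{and}\qquad\Theta^-(H_h+c/2,\,b_h)\preceq U'.
\]

\paragraph{Step 2)} \emph{The pair $V=(\max\{u,u'\},\min\{v,v'\})$ solves \eqref{system}.}
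For small $\eta\ge0$, let
\[
Z_\eta=\big((u-u'-\eta)^+,\ -(v'-v-\eta)^+\big),
\]
so that $V=U'+Z_0$. By Step 1, for $\eta>0$ the support of $Z_\eta$ lies in the ball of radius $R_\eta=C\eta^{-1/(4d+N)}$.

The gradient terms of $e(U'+Z_\eta)+e(U-Z_\eta)$ add up to those of $e(U')+e(U)$. For $\eta=0$, the potential terms satisfy the rearrangement inequality
\[
\max\{u,u'\}^2\min\{v,v'\}^2+\min\{u,u'\}^2\max\{v,v'\}^2\le u^2v^2+u'^2v'^2.
\]
Replacing $Z_0$ by $Z_\eta$ changes the left-hand side by at most $C\eta R_\eta^{3d}$ in $B_{R_\eta}$. Therefore
\[
\int\big[e(U'+Z_\eta)-e(U')\big]+\int\big[e(U-Z_\eta)-e(U)\big]\le C\eta R_\eta^{3d+N}\to0
\]
as $\eta\to0^+$. Both integrals are nonnegative by minimality, so both tend to zero.

Let $\Psi$ be Lipschitz and compactly supported. The minimality of $U'$ gives
\[
\int\big[e(U'+Z_\eta+\Psi)-e(U'+Z_\eta)\big]\ge-\int\big[e(U'+Z_\eta)-e(U')\big]\to0.
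\]
Since $Z_\eta\to Z_0$ uniformly and in $H^1_{loc}$, we obtain $\int[e(V+\Psi)-e(V)]\ge0$. Thus $V$ is a locally Lipschitz weak solution, hence a classical one.

\paragraph{Step 3)} \emph{Conclusion of the proof.}
We have $U'\preceq V$. If $V\ne U'$, the strong maximum principle gives $u>u'$ and $v<v'$ everywhere. This is impossible, because the averages of $(u'-v')-(u-v)$ over large balls tend to $c>0$, by Theorem \ref{thm expansion}(ii). Hence $V=U'$, that is, $U\preceq U'$. As $U\ne U'$, the inequalities are strict.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{main}]
Part (ii) is Proposition \ref{order}. Let $(x_n)$ be dense in $\R^N$, and let $\operatorname{osc}_n(h)$ be the sum of the oscillations of $u(x_n)$ and of $v(x_n)$ as $U$ ranges over $\cM(h)$. Then $\cM(h)$ is a single point if and only if $\operatorname{osc}_n(h)=0$ for all $n$.

Fix $h$ and $n$. By (ii), the intervals spanned by $\{u(x_n):U\in\cM(h+c)\}$ have disjoint interiors for different $c$. The same holds for $v$. So $\operatorname{osc}_n(h+c)>0$ for at most countably many $c$, and (iii) follows.

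Limits of local minimizers in $C^2_{loc}$ are local minimizers. By Theorem \ref{thm expansion}(iii), each function $\operatorname{osc}_n$ is therefore upper semicontinuous on $\cH_d$. The polynomials carrying more than one minimizer thus form an $F_\sigma$ set, which meets every line $h+\R$ in an at most countable set. By Fubini's theorem it has measure zero, so its complement is a dense $G_\delta$ of full measure. The continuous dependence on this complement follows again from Theorem \ref{thm expansion}(iii).
\end{proof}

\section{Proof of Corollary \ref{corol}}\label{sec corol}

For (i), let $T\in O(N)$ preserve $h$. By Theorem \ref{thm expansion}(iv), the map $U\mapsto U\circ T$ sends $\cM(h+c)$ into itself. When this set is a single point, that point is invariant.

For (ii), the assumptions imply that $U\in\cS_2$ and $\Pi(U)=P+\langle a,x\rangle+c$ for some $a$ and $c$. By Theorem \ref{thm expansion}(i), $u-v=P+\langle a,x\rangle+o(|x|)$. Since $P$ is nondegenerate, there is $x_0$ with $\nabla P(x_0)=-a$. The local minimizer $\tilde U=U(\cdot+x_0)$ then satisfies $\tilde u-\tilde v=P+o(|x|)$. By Theorem \ref{thm expansion}(i) again, $\Pi(\tilde U)=P+\tilde c$ for some constant $\tilde c$. \qed

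\appendix
\section{Appendix}

We state here the known results used above, and prove the elementary estimates that we need in a specific form.

\subsection*{The $1$-dimensional solution}

By \cite{BLWZ,BTWW} there is a positive solution of $f''=fg^2$, $g''=f^2g$ on $\R$, with linear growth, such that $g(t)=f(-t)$ and $f'>0$. After a scaling, $f'(+\infty)=1$.

\begin{lemma}\label{1D}
We have $0<f'<1$. There are $\kappa\in\R$ and $c,C>0$ such that
\begin{align*}
&f\le Cf',\qquad f+f'+f''\le Ce^{-ct^2}&&\text{for }t\le0,\\
&|f-t-\kappa|+|f'-1|+f''\le Ce^{-ct^2}&&\text{for }t\ge0.
\end{align*}
\end{lemma}

\begin{proof}
Both functions are strictly convex, so $0<f'<1$ and $g(t)\ge c(1+|t|)$ for $t\le0$. The equation for $f$ forces $f$ and $f'$ to vanish at $-\infty$. As $g$ is decreasing,
\[
f'(t)^2=\int_{-\infty}^t(f^2)'g^2\ge f(t)^2g(t)^2.
\]
Thus $f'\ge fg$, which gives $f\le Cf'$ and the Gaussian decay of $f$ for $t\le0$. Consequently $f''=fg^2$ has Gaussian decay at both ends. The other estimates follow by integration.
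\end{proof}

\subsection*{The exponential decay}

\begin{lemma}[see Lemma 4.4 in \cite{CTV}]\label{exp}
If $0\le u\le A$ and $\Delta u\ge K^2u$ in a ball of radius $\rho$, then at its centre $u\le CAe^{-cK\rho}$, where $c$ and $C$ depend only on $N$.
\end{lemma}

\subsection*{The blow-down theorem}

The next statement is Theorem 1.4 in \cite{BTWW}, combined with Lemma 2.1 in \cite{Fa}; see also the appendix of \cite{FS}.

\begin{theorem}\label{blowdown}
Let $U$ be a solution of \eqref{system} satisfying \eqref{growth}, and let
\[
M(R)^2=R^{1-N}\int_{\pa B_R}(u^2+v^2).
\]
Then $M$ is nondecreasing, and there is an integer $d\ge1$ with the following property. Every sequence $R_k\to\infty$ has a subsequence along which $U(R_k\,\cdot)/M(R_k)$ converges locally uniformly to $(\Psi^+,\Psi^-)$, for some nonzero $\Psi\in\cQ_d$.
\end{theorem}

\subsection*{The Poisson equation with growing data}

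\begin{lemma}\label{Poisson}
Let $N\ge3$, and let $\nu>-1$ not be an integer. There is a linear integral operator $\mathcal G_\nu$, commuting with $O(N)$, with the following property. If $S$ vanishes in $B_1$ and $|S|\le r^{\nu-2}$, then $\Delta\mathcal G_\nu S=S$ and
\[
|\mathcal G_\nu S|+r|\nabla\mathcal G_\nu S|\le Cr^\nu\qquad\text{for }r\ge1.
\]
\end{lemma}

\begin{proof}
Let $n=\lfloor\nu\rfloor$. As kernel we take the fundamental solution at $x-y$, minus its Taylor polynomial of degree $n$ in $x$ at the origin. This polynomial is harmonic, and it is zero if $n=-1$.

For $|y|\ge2|x|$ the kernel is at most $C|x|^{n+1}|y|^{1-N-n}$. For $|y|\le2|x|$ it is at most $C|x-y|^{2-N}+C\sum_{0\le j\le n}|x|^j|y|^{2-N-j}$. Since $n<\nu<n+1$ and $\nu>2-N$, integration against $|y|^{\nu-2}$ gives $C|x|^\nu$ in both regions. The gradient bound follows from interior estimates.
\end{proof}

\end{document}
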